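\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,{\rm d}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the Helmholtz decomposition\\ in domains above a Lipschitz graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
\vspace{-2mm}

Let $\Omega$ be the domain above the graph of a Lipschitz function. Maekawa and Miura proved the Helmholtz decomposition for vector fields in $\Omega$ which are $L^2$ along the translates of the boundary and $L^q$, $1<q<\infty$, in the vertical direction. We give a short proof of their theorem by comparing the Helmholtz projection of $\Omega$ with that of the whole space. The difference is controlled by the interior estimate for harmonic functions and by the fact that upward translations map $\Omega$ into itself. Neither the Rellich identity nor any boundary operator is needed.

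\vspace{0.5cm}

\section{Introduction}\label{sec.intro}

Let $\Omega$ be a domain in $\R^{d+1}$, $d\geq 1$. By orthogonal projection, every square integrable vector field in $\Omega$ splits into a solenoidal field and a gradient. Whether this Helmholtz decomposition persists in $(L^q(\Omega))^{d+1}$ depends on the domain. It does so for all $1<q<\infty$ in bounded or exterior domains of class $C^1$ \cite{FM,SS} and in bounded convex domains \cite{GS}, and for $q$ in a neighborhood of $[3/2,3]$ in bounded Lipschitz domains \cite{FMM}. For a domain
\begin{equation}\label{domain}
\Omega=\{\tilde x=(x,x_{d+1})\in\R^d\times\R~|~x_{d+1}>\eta(x)\}
\end{equation}
it may fail even when $\eta$ is smooth and globally Lipschitz \cite{Bogovskii}. Two substitutes for $L^q$ are relevant here. Farwig, Kozono, and Sohr \cite{FKS} used $L^2\cap L^q$ and $L^2+L^q$ in uniformly $C^1$ domains, while Maekawa and Miura \cite{MM1} used an anisotropic space adapted to \eqref{domain}. The aim of this paper is to give a simpler proof of the latter result.

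We first fix the terminology. Let $C_{0,\sigma}^\infty(\Omega)$ denote the divergence-free fields in $(C_0^\infty(\Omega))^{d+1}$. Given a Banach space $X$ of locally integrable vector fields in $\Omega$ which contains $(C_0^\infty(\Omega))^{d+1}$, we write
\[
X_\sigma=\overline{C_{0,\sigma}^\infty(\Omega)}^{\,X},\qquad
X_G=\{\nabla p\in X~|~p\in L^1_{loc}(\Omega)\}.
\]

\begin{df}\label{def.helmholtz}
The space $X$ admits the Helmholtz decomposition if every $f\in X$ can be written in exactly one way as $f=u+\nabla p$ with $u\in X_\sigma$ and $\nabla p\in X_G$, and if there is a constant $C$ such that, for all $f$,
\begin{equation}\label{eq.def}
\|u\|_X+\|\nabla p\|_X\leq C\|f\|_X.
\end{equation}
\end{df}

For $\Omega$ as in \eqref{domain}, let $Y^{q,2}(\Omega)$ be the space of measurable functions with finite norm
\[
\|f\|_{Y^{q,2}(\Omega)}=\Big(\int_0^\infty\Big(\int_{\R^d}|f(x,\eta(x)+t)|^2\dd x\Big)^{q/2}\dd t\Big)^{1/q}.
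\]
The result to be proved is the following.

\begin{thm}[{Maekawa and Miura \cite[Theorem 1.2]{MM1}}]\label{thm.main}
Let $\eta:\R^d\to\R$ be globally Lipschitz, let $\Omega$ be given by \eqref{domain}, and let $1<q<\infty$. Then $(Y^{q,2}(\Omega))^{d+1}$ admits the Helmholtz decomposition, and \eqref{eq.def} holds with $C=C(d,q,\|\nabla_x\eta\|_{L^\infty(\R^d)})$.
\end{thm}

Our proof starts from the orthogonal projections $P$ and $P_0$ onto the solenoidal fields in $\Omega$ and in $\R^{d+1}$, respectively. The operator $P_0$ is a classical singular integral, so the point is to estimate $R=P_0-P$. This is again an orthogonal projection, and its range consists of fields harmonic in $\Omega$. Moreover, $\|Rf\|_{L^2}^2$ decreases to zero as $f$ is translated upward. Its rate of decrease is thus a nonnegative quadratic form in $f$, whose square root obeys the triangle inequality. It is therefore enough to estimate this form for $f$ supported in a single dyadic layer, where the interior estimate for harmonic functions applies. An integration over all translations and Hilbert's inequality then give the bound for $R$.

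Let us compare this with previous works. The only earlier proof of Theorem \ref{thm.main} known to us is the one in \cite{MM1}. It rests on the factorization of elliptic operators in \cite{MM2}, which includes the identification of the domains of the Poisson operator and the Dirichlet-Neumann map with $H^1(\R^d)$. The resulting solution formula is estimated through the Rellich identity and the maximal regularity of the Poisson semigroup. Related weighted estimates were obtained by Auscher and Axelsson \cite{AA} from the functional calculus behind the Kato square root problem, and by Shen \cite{Shen}, for the Dirichlet problem, from nontangential maximal function estimates. None of these tools enters below. Apart from elementary facts we quote two classical results, both of which are also used in \cite{MM1}: the vector-valued Calder\'on-Zygmund theorem, which we apply only to $P_0$, and de Rham's lemma.

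Several of our ideas have precedents. Savar\'e \cite{Savare} combined one-sided translations with a minimum property to prove regularity in Lipschitz domains. The monotone dependence of reproducing kernels on the domain, and its infinitesimal form, Hadamard's variational formula, are classical; see \cite{BS}. Writing a norm as the integral of its dissipation under a compressed translation semigroup is a device of Lax and Phillips \cite[Chapter III]{LP}. A splitting into a singular integral and a boundary term of Hardy type already occurs in \cite{MM1}, with different pieces. What we add is the estimate of the boundary term in Section \ref{subsec.R}.

Section \ref{sec.whole} contains the notation and the estimate of $P_0$. In Section \ref{sec.proof} we estimate $R$ and deduce Theorem \ref{thm.main}. A routine density lemma is proved in the appendix.

\section{Helmholtz projection in $\R^{d+1}$}\label{sec.whole}

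Set $L=\|\nabla_x\eta\|_{L^\infty(\R^d)}$ and $H=(L^2(\R^d))^{d+1}$. The letter $C$ denotes constants depending only on $d$, $L$, and $q$. It suffices to consider real vector fields. Fields in $\Omega$ are extended by zero, and a field $f$ in $\R^{d+1}$ is regarded as a function of $t\in\R$ through
\[
f(t)(x)=f(x,\eta(x)+t).
\]
Thus $\partial_t$ corresponds to $\partial/\partial x_{d+1}$. We write
\[
\|f\|_q=\|f\|_{L^q(\R;H)},\qquad
\langle f,g\rangle=\int_{\R^{d+1}}f\cdot g\dd\tilde x=\int_\R\langle f(t),g(t)\rangle_H\dd t.
\]
In particular, $\|\cdot\|_2$ is the usual norm of $(L^2(\R^{d+1}))^{d+1}$. The space in Theorem \ref{thm.main} becomes
\[
Y^q:=(Y^{q,2}(\Omega))^{d+1}=L^q(\R_+;H),
\]
and its dual is $Y^{q'}$, where $q'=q/(q-1)$.

We recall the following form of the theorem of Benedek, Calder\'on, and Panzone.

\begin{thm}[{\cite{BCP}, \cite[Chapter 5]{Duo}}]\label{thm.BCP}
Let $T$ be a linear operator on $L^2(\R;H)$ of norm at most $M$. Suppose that $(Tf)(t)=\int_\R k(t-s)f(s)\dd s$ for compactly supported $f\in L^2(\R;H)$ and almost every $t$ outside the support of $f$, where the operators $k(t)$ on $H$ satisfy
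\begin{equation}\label{eq.CZ}
\|k(t)\|\leq\frac{M}{|t|},\qquad \|k(t-s)-k(t)\|\leq\frac{M|s|}{t^2}\qquad{\rm for}~~|t|>2|s|.
\end{equation}
Then $\|Tf\|_q\leq C_qM\|f\|_q$ for $1<q<\infty$ and $f\in L^2(\R;H)\cap L^q(\R;H)$, where $C_q$ depends only on $q$.
\end{thm}

Let $P_0=I-\nabla\Delta^{-1}\nabla\cdot$ be the orthogonal projection of $(L^2(\R^{d+1}))^{d+1}$ onto the divergence-free fields.

\begin{prop}\label{prop.whole}
Let $1<q<\infty$. Then $\|P_0f\|_q\leq C\|f\|_q$ for all $f\in L^2(\R;H)\cap L^q(\R;H)$.
\end{prop}

\begin{proof}
Away from the support of $f$ we have $P_0f=K*f$, where $K$ is the Hessian of the fundamental solution of $-\Delta$. It is smooth outside the origin and homogeneous of degree $-d-1$. Hence $P_0$ has the form required in Theorem \ref{thm.BCP}, with
\[
(k(t)a)(x)=\int_{\R^d}K(z)a(y)\dd y,\qquad z=(x-y,\ \eta(x)-\eta(y)+t).
\]
Since $|x-y|+|t|\leq(2+L)|z|$, we have
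\[
|\partial_t^jK(z)|\leq C(|x-y|+|t|)^{-d-1-j},\qquad j=0,1.
\]
The right-hand side is a convolution kernel in $\R^d$ with $L^1$ norm $C|t|^{-1-j}$. Young's inequality, combined with the mean value theorem in $t$ for the second bound, now gives \eqref{eq.CZ} with $M=C$.
\end{proof}

\section{Helmholtz decomposition in $(Y^{q,2}(\Omega))^{d+1}$}\label{sec.proof}

Let $P$ be the orthogonal projection of $(L^2(\R^{d+1}))^{d+1}$ onto $Y^2_\sigma$, the $L^2$ closure of $C_{0,\sigma}^\infty(\Omega)$. Since $Y^2_\sigma$ lies in the range of $P_0$, the operator
\[
R=P_0-P
\]
is the orthogonal projection onto the divergence-free fields in $\R^{d+1}$ which are orthogonal to $C_{0,\sigma}^\infty(\Omega)$. From $PP_0=P$ we also have
\begin{equation}\label{eq.dist}
\|Rf\|_2=\min_{u\in Y^2_\sigma}\|P_0f-u\|_2.
\end{equation}
As test fields we use the class $\D$ of those $f$ for which $(x,t)\mapsto f(x,\eta(x)+t)$ belongs to $(C_0^\infty(\R^{d+1}_+))^{d+1}$. It is dense in $Y^q$ and in $Y^2\cap Y^q$ for $1<q<\infty$.

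\subsection{Estimate of the boundary correction}\label{subsec.R}

The main step of the proof is the next proposition.

\begin{prop}\label{prop.R}
Let $1<q<\infty$. Then $|\langle Rf,g\rangle|\leq C\|f\|_q\|g\|_{q'}$ for all $f,g\in\D$.
\end{prop}

We need two lemmas. The first one is the interior estimate for harmonic functions in dual form.

\begin{lem}\label{lem.interior}
For $f\in\D$ and $j=0,1$ we have
\begin{equation}\label{eq.interior}
\|R\partial_t^jf\|_2\leq C\int_0^\infty t^{-j-\frac12}\|f(t)\|_H\dd t.
\end{equation}
\end{lem}

\begin{proof}
Set $v=R\partial_t^jf$. If $\varphi\in(C_0^\infty(\Omega))^{d+1}$, then $\Delta\varphi-\nabla(\nabla\cdot\varphi)\in C_{0,\sigma}^\infty(\Omega)$, and so $\langle v,\Delta\varphi\rangle=\langle v,\nabla(\nabla\cdot\varphi)\rangle=0$. Thus $v$ is harmonic in $\Omega$. For $t>0$ the open ball with center $(x,\eta(x)+t)$ and radius $\rho=t/(1+L)$ is contained in $\Omega$. The interior estimate in this ball gives
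\[
|\partial_t^jv(x,\eta(x)+t)|^2\leq C\rho^{-d-1-2j}\int_{|y-x|<\rho}\int_\R|v(y,y_{d+1})|^2\dd y_{d+1}\dd y.
\]
Integrating in $x$, we obtain $\|\partial_t^jv(t)\|_H\leq Ct^{-j-1/2}\|v\|_2$. Therefore
\[
\|v\|_2^2=\langle\partial_t^jf,v\rangle=(-1)^j\langle f,\partial_t^jv\rangle
\leq C\|v\|_2\int_0^\infty t^{-j-\frac12}\|f(t)\|_H\dd t.\qedhere
\]
\end{proof}

For $h\geq0$ let $\tau_h$ be the upward translation, $(\tau_hf)(x,x_{d+1})=f(x,x_{d+1}-h)$, that is, $(\tau_hf)(t)=f(t-h)$. It preserves the $L^2$ norm, commutes with $P_0$, and maps each of $\D$ and $Y^2_\sigma$ into itself. On $\D$ we define the symmetric bilinear form
\[
N(f,g)=\langle R\partial_tf,Rg\rangle+\langle Rf,R\partial_tg\rangle.
\]
For $f\in\D$ the map $h\mapsto\tau_hf$ is $C^1$ with values in $L^2$, and its derivative is $-\partial_t\tau_hf$. Hence
\begin{equation}\label{eq.derivative}
-\frac{{\rm d}}{{\rm d}h}\langle R\tau_hf,R\tau_hg\rangle=N(\tau_hf,\tau_hg),\qquad h\geq0,\quad f,g\in\D.
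\end{equation}

\begin{lem}\label{lem.N}
For $f\in\D$ we have
\begin{equation}\label{eq.N}
0\leq N(f,f)\leq C\Big(\int_0^\infty\|f(t)\|_H\frac{{\rm d}t}{t}\Big)^2.
\end{equation}
\end{lem}

\begin{proof}
We apply \eqref{eq.dist} to $\tau_hf$ and take $u=\tau_hPf$ as a competitor. This gives
\[
\|R\tau_hf\|_2\leq\|\tau_hP_0f-\tau_hPf\|_2=\|Rf\|_2,\qquad h\geq0.
\]
Thus $N(f,f)\geq0$ by \eqref{eq.derivative} at $h=0$. Consequently $N$ satisfies the Cauchy-Schwarz inequality, and $f\mapsto N(f,f)^{1/2}$ is a seminorm on $\D$.

Take a partition of unity $\{\chi_n\}_{n\in\Z}$ on $\R_+$ with $0\leq\chi_n\in C_0^\infty((2^{n-1},2^{n+1}))$, and set $f_n(t)=\chi_n(t)f(t)$. Then $f_n\in\D$, and only finitely many $f_n$ are nonzero. Since $t$ is comparable to $2^n$ on the support of $f_n$, Lemma \ref{lem.interior} yields
\[
N(f_n,f_n)\leq2\|R\partial_tf_n\|_2\|Rf_n\|_2\leq C\,2^{-2n}\Big(\int_0^\infty\|f_n(t)\|_H\dd t\Big)^2.
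\]
By the triangle inequality we conclude that
\[
N(f,f)^{\frac12}\leq\sum_nN(f_n,f_n)^{\frac12}
\leq C\sum_n\int_0^\infty\chi_n(t)\|f(t)\|_H\frac{{\rm d}t}{t}
=C\int_0^\infty\|f(t)\|_H\frac{{\rm d}t}{t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.R}]
For $h>0$ set
\[
S[f](h)=\int_0^\infty\frac{\|f(t)\|_H}{t+h}\dd t=\int_0^\infty\frac{\|f(hs)\|_H}{1+s}\dd s.
\]
Minkowski's inequality, applied to the last integral, gives Hilbert's inequality
\begin{equation}\label{eq.hilbert}
\|S[f]\|_{L^q(\R_+)}\leq\|f\|_q\int_0^\infty\frac{s^{-1/q}}{1+s}\dd s\leq C\|f\|_q,\qquad 1<q<\infty.
\end{equation}
The Cauchy-Schwarz inequality for $N$ and Lemma \ref{lem.N} show that
\[
|N(\tau_hf,\tau_hg)|\leq C\,S[f](h)\,S[g](h).
\]
Moreover, $\|R\tau_hf\|_2\leq Ch^{-1/2}\|f\|_1\to0$ as $h\to\infty$ by \eqref{eq.interior}. Since $\langle Rf,g\rangle=\langle Rf,Rg\rangle$, integration of \eqref{eq.derivative} leads to
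\begin{equation}\label{eq.key}
|\langle Rf,g\rangle|=\Big|\int_0^\infty N(\tau_hf,\tau_hg)\dd h\Big|
\leq C\int_0^\infty S[f](h)\,S[g](h)\dd h.
\end{equation}
The assertion follows from H\"older's inequality and \eqref{eq.hilbert} for $q$ and $q'$.
\end{proof}

\begin{rem}{\rm
Lemma \ref{lem.interior} with $j=0$ bounds $|\langle Rf,g\rangle|$ by the integral of $\|f(t)\|_H\|g(s)\|_H$ against the kernel $C(ts)^{-1/2}$, which is not bounded on any $L^q(\R_+)$. The sign of $N$ is what improves this kernel to the one in \eqref{eq.key}, namely $C\log(t/s)/(t-s)$.
}\end{rem}

\subsection{Proof of Theorem \ref{thm.main}}

It remains to pass from the estimate to the decomposition. This is the usual duality argument, cf.\ \cite[Section III.1]{Galdi} and \cite{MM1}, and it uses two standard facts. The first is de Rham's lemma, and the second is proved in the appendix.

\begin{lem}[{\cite[Lemma III.1.1]{Galdi}}]\label{lem.deRham}
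If $v\in(L^1_{loc}(\Omega))^{d+1}$ and $\langle v,\varphi\rangle=0$ for every $\varphi\in C_{0,\sigma}^\infty(\Omega)$, then $v=\nabla p$ for some $p\in W^{1,1}_{loc}(\Omega)$.
\end{lem}

\begin{lem}\label{lem.density}
For $1<q<\infty$ the space $Y^2_G\cap Y^q_G$ is dense in $Y^q_G$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Since $P=P_0-R$, Propositions \ref{prop.whole} and \ref{prop.R} give
\[
|\langle Pf,g\rangle|\leq C\|f\|_q\|g\|_{q'},\qquad f,g\in\D.
\]
As $Pf$ vanishes outside $\Omega$, the restriction of $P$ to $\D$ extends to an operator $P_q$ on $Y^q$ of norm at most $C$, for every $1<q<\infty$. By the density of $\D$ we have $P_q=P$ on $Y^2\cap Y^q$, and $P_q^*=P_{q'}$. The operator $P$ fixes $C_{0,\sigma}^\infty(\Omega)$ and vanishes on $Y^2_G$. Hence, by continuity and Lemma \ref{lem.density},
\begin{equation}\label{eq.Pq}
P_q=I\quad{\rm on}~~Y^q_\sigma,\qquad\qquad P_q=0\quad{\rm on}~~Y^q_G.
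\end{equation}
In particular $Y^q_\sigma\cap Y^q_G=\{0\}$, which is the uniqueness.

Now let $f\in Y^q$. By $P_q^*=P_{q'}$ and \eqref{eq.Pq} for $q'$, the field $f-P_qf$ annihilates $Y^{q'}_\sigma$, and $P_qf$ annihilates $Y^{q'}_G$. The first property and Lemma \ref{lem.deRham} give $f-P_qf\in Y^q_G$. The same lemma shows that every element of $Y^{q'}$ which annihilates $Y^q_\sigma$ lies in $Y^{q'}_G$. Thus the second property and the Hahn-Banach theorem give $P_qf\in Y^q_\sigma$. Therefore $f=P_qf+(f-P_qf)$ is the required decomposition, and \eqref{eq.def} holds with a constant depending only on $d$, $q$, and $L$.
\end{proof}

\subsection{Concluding remark}

The paper \cite{MM1} also gives a criterion for the decomposition when $L^2(\R^d)$ is replaced by $L^r(\R^d)$, under hypotheses on the Poisson operator and the Dirichlet-Neumann map in $L^r(\R^d)$. That conditional statement is not part of Theorem \ref{thm.main}, and our argument, which relies on orthogonality, does not address it.

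\appendix

\section{Appendix}

\subsection{Proof of Lemma \ref{lem.density}}

Let $\nabla p\in Y^q_G$, so that $p\in W^{1,1}_{loc}(\Omega)$. The substitution $x_{d+1}=\eta(x)+t$ is bi-Lipschitz, and it changes the length of a gradient at most by the factor $1+L$ in either direction. We may therefore assume that $\eta=0$. We may also assume that $p$ is smooth up to the boundary. Indeed, if $\psi\in C_0^\infty(\R^{d+1}_+)$ has integral one, then $p^\epsilon(\tilde x)=\int p(\tilde x+\epsilon\tilde y)\psi(\tilde y)\dd\tilde y$ has this property, and $\nabla p^\epsilon\to\nabla p$ in $Y^q$ as $\epsilon\downarrow0$ by the continuity of translations.

Let $B_n=\{x\in\R^d~|~|x|<n\}$, and let $m_n(t)$ be the mean of $p(\cdot,t)$ over $B_n$. Then $|B_n|^{1/2}|m_n'(t)|\leq\|\nabla p(t)\|_H$. Together with the Poincar\'e inequality in $B_n$, this gives
\[
\|p(\cdot,t)-m_n(0)\|_{L^2(B_n)}\leq Cn\|\nabla p(t)\|_H+\int_0^n\|\nabla p(s)\|_H\dd s,\qquad0<t<n.
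\]
By H\"older's inequality it follows that
\begin{equation}\label{eq.poincare}
\|p-m_n(0)\|_{L^q(0,n;L^2(B_n))}\leq Cn\|\nabla p\|_q.
\end{equation}
Fix $\zeta\in C_0^\infty(\R^{d+1})$ supported in the unit ball and equal to one near the origin, and set $p_n(\tilde x)=\zeta(\tilde x/n)(p(\tilde x)-m_n(0))$. The fields $\nabla p_n$ belong to $Y^2_G\cap Y^q_G$ and are bounded in $Y^q$ by \eqref{eq.poincare}. On any bounded subset of $\Omega$ they coincide with $\nabla p$ for large $n$. Hence $\nabla p_n\to\nabla p$ weakly in $Y^q$. Since the weak closure of a linear subspace equals its norm closure, the lemma follows.
\hfill$\square$

\end{document}
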